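\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
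\DeclareMathOperator{\re}{Re}

\title[Power Savings without Class Field Theory]{Power Savings for Counting (Twisted) Abelian Extensions without Class Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberts continued the Dirichlet series counting abelian extensions of a number field to $\re(s)>0$, deduced explicit power saving error terms, and did the same for nontrivial Galois modules. We give a short proof of these results that uses no Poisson summation, no local or global duality, no Artin $L$-functions and no reciprocity law. One explicit cocycle shows that the obstruction to prescribing ramification is controlled by ray class groups. The count then proceeds like the count of ideals in an ideal class.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a number field with absolute Galois group $G_K$, and let $G\subseteq S_n$ be transitive. A continuous homomorphism $\phi:G_K\to G$ determines an \'etale $K$-algebra of degree $n$, and we write $|\disc(\phi)|$ for the absolute norm of its discriminant. The basic problem of number field counting is to estimate
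\[
\#\Surj(G_K,G;X)=\#\{\phi\in\Surj(G_K,G): |\disc(\phi)|\le X\}.
\]
For $g\in S_n$, let $\ind(g)$ be $n$ minus the number of cycles of $g$. For a nontrivial subgroup $T\subseteq S_n$, let $a(T)$ be the least index of a nonidentity element of $T$. Malle \cite{Mal02,Mal04} conjectured that the count is asymptotic to a constant times $X^{1/a(G)}$ times a power of $\log X$. For abelian $G$ this is a theorem of Wright \cite{Wri89}.

Alberts \cite{Alb24} obtained explicit power saving error terms for all abelian groups, and for a twisted form of the problem. The purpose of this paper is to prove these results in a simpler way.

\subsection{Power Savings for Abelian Extensions}

We measure error terms as in \cite{Alb24}.

\begin{definition}\label{def:theta}
The \textbf{error exponent} of a Dirichlet series $\mathcal D(s)=\sum c_kk^{-s}$ is the infimum of the real numbers $\theta$ such that
\begin{enumerate}[(a)]
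\item $\mathcal D(s)$ continues meromorphically to $\re(s)>\theta$ with finitely many poles, and
\item $\sum_{k\le X}c_k$ differs by $O(X^\theta)$ from the sum of the residues of $\mathcal D(s)X^s/s$ at those poles.
\end{enumerate}
\end{definition}

Let $G\ne1$ be a finite abelian group in its regular representation. Let $D_{K,G}(s)$ be the sum of $|\disc(\phi)|^{-s}$ over $\phi\in\Surj(G_K,G)$, and let $\theta(K,G)$ be its error exponent. The group $G_K$ acts on $G$ through the cyclotomic character $\chi$. Write $b_d(K,G)$ for the number of orbits whose elements have index $d$.

\begin{theorem}[Alberts]\label{thm:abelian}
Let $K$ and $G$ be as above, and put $a=a(G)$.
\begin{enumerate}[(i)]
\item $D_{K,G}(s)$ continues meromorphically to $\re(s)>0$. In $\re(s)>1/(2a)$ it can have poles only at the points $1/d$ with $d\in\ind(G-\{1\})$, and the order at $1/d$ is at most $b_d(K,G)$.
\item For every real $D$ with $a\le D\le2a$,
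\[
\theta(K,G)\le\frac1a-\left(\frac1a-\frac1D\right)\Bigg(1+\frac{[K:\Q]}3\sum_{\substack{g\in G-\{1\}\\ \ind(g)<D}}\left(1-\frac{\ind(g)}D\right)\Bigg)^{-1}.
\]
\item If Hecke $L$-functions satisfy the Lindel\"of hypothesis, then $\theta(K,G)\le1/(2a)$.
\end{enumerate}
\end{theorem}

\subsection{Power Savings for Twisted Abelian Extensions}

Now let $G\subseteq S_n$ be any transitive group, $T\ne1$ an abelian normal subgroup, and $\pi:G_K\to G$ a continuous homomorphism. A \textbf{lift} is a continuous homomorphism $\phi:G_K\to G$ with $\phi\equiv\pi\pmod T$. Let $T(\pi)$ be the group $T$ with $G_K$ acting by conjugation through $\pi$. The lifts are then the maps $f*\pi:\sigma\mapsto f(\sigma)\pi(\sigma)$ with $f\in Z^1(K,T(\pi))$. Put
\[
D_{K,T(\pi)}(s)=\sum_{\phi\text{ a surjective lift}}|\disc(\phi)|^{-s},
\]
and let $\theta(K,T(\pi))$ be the error exponent of this series. Let $b_d(K,T(\pi))$ be the number of orbits of elements of index $d$ in $T$ under the action
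\begin{equation}\label{eq:action}
\sigma.g=\big(\pi(\sigma)g\pi(\sigma)^{-1}\big)^{\chi(\sigma)^{-1}}.
\end{equation}

\begin{theorem}[Alberts]\label{thm:main}
Let $K$, $G$, $T$ and $\pi$ be as above, and put $a=a(T)$.
\begin{enumerate}[(i)]
\item $D_{K,T(\pi)}(s)$ continues meromorphically to $\re(s)>0$. In $\re(s)>1/(2a)$ it can have poles only at the points $1/d$ with $d\in\ind(T-\{1\})$, and the order at $1/d$ is at most $b_d(K,T(\pi))$.
\item For every real $D$ with $a\le D\le2a$,
\[
\theta(K,T(\pi))\le\frac1a-\left(\frac1a-\frac1D\right)\Bigg(1+\frac{[K:\Q]}3\sum_{\substack{g\in T-\{1\}\\ \ind(g)<D}}\left(1-\frac{\ind(g)}D\right)\Bigg)^{-1}.
\]
\item If Hecke $L$-functions satisfy the Lindel\"of hypothesis, then $\theta(K,T(\pi))\le1/(2a)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:abelian} is the case $T=G$, $\pi=1$. Parts (ii) and (iii) come from Theorem \ref{thm:bound}, which accepts arbitrary subconvexity estimates for a finite family of Hecke $L$-functions. That theorem is \cite[Theorem 8.1]{Alb24} with a correction: the sieve to surjective maps can introduce $L$-functions missing from the family printed there, and we include them. Appendix \ref{app} explains this and two smaller differences of wording. We do not revisit the separate question of which poles actually occur.

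\subsection{History and Comparison of Methods}

Every treatment of general abelian groups or modules that we know of rests on class field theory or on duality in Galois cohomology.
\begin{itemize}
\item Wright \cite{Wri89} counts id\`ele class characters. Frei--Loughran--Newton \cite{FLN18} do so by Poisson summation, and obtain an inexplicit power saving.
\item In the twisted setting, Alberts \cite{Alb21} uses the Greenberg--Wiles formula. Alberts--O'Dorney \cite{AO21} and Darda--Yasuda \cite{DY22} use Poisson summation on adelic cohomology.
\item The proof in \cite{Alb24} starts from the Poisson formula of \cite{AO21}, and so from Poitou--Tate duality. It analyzes the local Tate pairings by the Hochschild--Serre spectral sequence and assembles them into monomial Galois representations. It then uses Artin reciprocity to reach Hecke $L$-functions, and a theorem of Moroz \cite{Mor88} to reach $\re(s)>0$.
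\item Later work includes an exposition of the continuation of such Euler products \cite{Alb24b}, a Tauberian theorem with averaged inputs applied to abelian fields \cite{Alb25}, and generating series in several variables \cite{AB26}.
\end{itemize}

Our proof treats the ramification of a cocycle as a divisor, and forms the group $C$ of divisors modulo those that come from cocycles. Duality would compute the characters of $C$, but the theorem does not require them to be computed. It is enough that $C$ is finite and that its characters give ray class characters. Both facts follow from writing down one cocycle for each principal ideal (Theorem \ref{thm:ray}). An identity for symmetric powers of finite sets (Lemma \ref{lem:labelled}) then gives the continuation to $\re(s)>0$ using Hecke $L$-functions alone.

The closest earlier work in method is that of Cohen--Diaz y Diaz--Olivier \cite{CDO02} on cyclic extensions of prime degree $\ell$, and of Cohen--Morra \cite{CM11} and Cohen--Thorne \cite{CT20} on dihedral extensions; see also \cite{Coh02}. These authors arrive at sums over ray class characters by Kummer theory. They descend from a field containing the $\ell$th roots of unity by taking eigenspaces, which uses that its degree over $K$ is prime to $\ell$. Our cocycle is the corestriction of a Kummer class, a standard construction that needs no such condition. The repeated extraction of $L$-factors is Estermann's method \cite{Est28}, extended to Galois characters by Kurokawa \cite{Kur86} and Moroz. We carry it out in a ring modelled on Dress's ring of monomial representations \cite{Dre71}. The Tauberian argument is classical; compare Pierce--Turnage-Butterbaugh--Zaman \cite[Theorem B]{PTZ25}.

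\begin{remark}
A proof of the Riemann hypothesis for finite order Hecke $L$-functions has very recently been announced \cite{ERH26}; see also \cite{Liu26}. We have not checked these preprints and do not use them. If the announcement is correct, part (iii) of each theorem is unconditional and implies both part (ii) and the bound of \cite[Theorem 8.1]{Alb24} as printed.
\end{remark}

\subsection{Layout of the Paper}

Section \ref{sec:prelim} lists the classical facts we need and defines $C$. Section \ref{sec:mero} states Theorem \ref{thm:ray} and derives the meromorphic continuation from it, and Section \ref{sec:cocycle} proves Theorem \ref{thm:ray}. Section \ref{sec:tauberian} proves the Tauberian theorem, which Section \ref{sec:bounds} combines with subconvexity. Appendix \ref{app} compares our statements with those of \cite{Alb24} and is not used in the proofs.

\section{Preliminaries}\label{sec:prelim}

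\subsection{Classical Facts}

Primes are finite primes, and homomorphisms and cocycles on Galois groups are continuous. For each prime $p$ of $K$, fix an embedding $\overline K\to\overline{K_p}$. It determines a valuation $v_p$ on $\overline K$ with $v_p(K^\times)=\Z$, and inertia and decomposition groups $I_p\subseteq G_p\subseteq G_K$. Fix a Frobenius element $\Fr_p\in G_p$. We use the following textbook results \cite{Lan94,Neu99,Ser79}.

\begin{enumerate}[(F1)]
\item Only finitely many homomorphisms $G_K\to G$ are unramified outside a given finite set of primes (Hermite). For each $p$, the set $\Hom(G_p,G)$ is finite.

\item The exponent of $p$ in $\disc(\phi)$ depends only on $\phi|_{I_p}$ up to conjugacy. It equals $\ind(g)$ if $\phi(I_p)=\langle g\rangle$ has order prime to $p$.

\item Let $e\ge1$ and $p\nmid e$. There is a surjective homomorphism $\omega_p:I_p\to\mu_e$, the tame character, through which every homomorphism from $I_p$ to an abelian group killed by $e$ factors. For $\tau\in I_p$ and $\sigma\in G_p$ we have $\omega_p(\sigma\tau\sigma^{-1})=\sigma(\omega_p(\tau))$. If $y\in\overline K^\times$ and $y^e$ is fixed by $I_p$, then $\tau(y)/y=\omega_p(\tau)^{v_p(y^e)}$.

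\item Let $\fm\neq0$ be an integral ideal of a number field $E$. The ray class group $\Cl_\fm(E)$, of fractional ideals prime to $\fm$ modulo those $(x)$ with $x\equiv1\ (\mathrm{mod}^*\,\fm)$, is finite. The $L$-function of a character of $\Cl_\fm(E)$ is holomorphic on $\C$ apart from at most a simple pole at $s=1$, and has polynomial growth in vertical strips (Hecke).
\end{enumerate}
By a \textbf{Hecke $L$-function} over $E$ we mean a function as in (F4). The character need not be primitive.

\subsection{The Sieve to Surjective Maps}

Fix $K,G,T,\pi$ as in Theorem \ref{thm:main}, and put $a=a(T)$ and $e=|T|$. Let $\mathcal H$ be the set of subgroups of $G$ that contain the image of some lift. For $H\in\mathcal H$, let $D_H(s)$ be the sum of $|\disc(\phi)|^{-s}$ over the lifts with image contained in $H$. M\"obius inversion on the subgroups of $G$ gives integers $\nu_H$ such that, coefficient by coefficient,
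\begin{equation}\label{eq:sieve}
D_{K,T(\pi)}(s)=\sum_{H\in\mathcal H}\nu_HD_H(s).
\end{equation}

For each $H\in\mathcal H$, choose a lift $\pi_H$ with image in $H$. Choose a finite Galois extension $F/K$ containing $\mu_e$ such that $\pi$ and every $\pi_H$ factor through $\Gamma=\Gal(F/K)$. Let $S$ be the set of primes of $K$ that divide $e$ or ramify in $F$.

Until the end of Section \ref{sec:cocycle} we fix $H\in\mathcal H$ and put $A=T\cap H$, written additively. Since $T$ is abelian, $\pi_H$ and $\pi$ define the same action on $T$. Hence $A$ is a submodule of $T(\pi)$, and the lifts with image in $H$ are exactly the $f*\pi_H$ with $f\in Z^1(K,A)$.

\subsection{Ramification Divisors}

Let $M=\Hom(\mu_e,A)$, a $\Gamma$-module under $(\sigma m)(\zeta)=\sigma(m(\sigma^{-1}\zeta))$. Let $\ind(m)$ be the index of any generator of the cyclic group $m(\mu_e)$. Evaluation at a primitive $e$th root of unity identifies $M$ with the subset $A\subseteq T$. This identification preserves indices and turns the action on $M$ into \eqref{eq:action}.

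For $p\notin S$, let $M_p$ be the subgroup of $M$ fixed by $\Fr_p$. Define
\[
\Div=\bigoplus_{p\notin S}M_p,\qquad \|r\|=\prod_{p\notin S}|p|^{\ind(r_p)}\quad\text{for }r=(r_p)\in\Div,
\]
where $|p|$ is the norm of $p$.

Let $f\in Z^1(K,A)$ and $p\notin S$. As $I_p$ acts trivially on $A$, the restriction $f|_{I_p}$ is a homomorphism. By (F3) it equals $r_p(f)\circ\omega_p$ for a unique $r_p(f)\in M$. The cocycle relation gives $f(\sigma\tau\sigma^{-1})=\sigma f(\tau)$ for $\sigma\in G_p$ and $\tau\in I_p$, so $r_p(f)\in M_p$. Since $f$ factors through a finite Galois group, $r_p(f)=0$ for almost all $p$. We obtain a homomorphism
\[
\dv:Z^1(K,A)\to\Div,\qquad f\mapsto(r_p(f))_p.
\]

\begin{definition}
Let $U\subseteq Z^1(K,A)$ be the group of cocycles whose restriction to $I_p$ is a coboundary for every $p\in S$. Put $C=\Div/\dv(U)$.
\end{definition}

\begin{lemma}\label{lem:div}
The kernel of $\dv$ is finite, and $U$ has finite index in $Z^1(K,A)$. Moreover
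\[
|\disc(f*\pi_H)|=d_f\,\|\dv f\|,
\]
where the positive integer $d_f$ depends only on the coset $f+U$.
\end{lemma}

\begin{proof}
For $p\notin S$, the maps $f*\pi_H$ and $f$ agree on $I_p$. So if $\dv f=0$, then $f*\pi_H$ is unramified outside $S$, and (F1) leaves finitely many choices for $f$. By (F1) each $Z^1(G_p,A)$ is finite, and $U$ contains the kernel of restriction to $\prod_{p\in S}Z^1(G_p,A)$.

By (F2), the part of the discriminant prime to $S$ has norm $\|\dv f\|$. Let $d_f$ be the norm of the remaining part. For $p\in S$, adding an element of $U$ to $f$ conjugates $(f*\pi_H)|_{I_p}$ by an element of $A$, so it does not change $d_f$.
\end{proof}

\section{Meromorphic Continuation}\label{sec:mero}

\subsection{Reduction to Euler Products}

Let $K\subseteq E\subseteq F$, and let $Y_E=\Gamma/\Gal(F/E)$ be the set of $K$-embeddings $E\to F$. For $p\notin S$, the primes $\fq\mid p$ of $E$ correspond to the cycles of $\Fr_p$ on $Y_E$ in the usual way:
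\begin{equation}\label{eq:cycles}
c_\fq=\{\gamma\in Y_E: v_p\circ\gamma=v_\fq\},\qquad |\fq|=|p|^{\#c_\fq}.
\end{equation}
Suppose $m\in M$ is fixed by $\Gal(F/E)$, so that $\gamma m$ makes sense for $\gamma\in Y_E$. Define a homomorphism $\iota_{E,m}$ from the fractional ideals of $E$ prime to $S$ into $\Div$ by
\[
\iota_{E,m}(\fq)=\sum_{\gamma\in c_\fq}\gamma m\ \in M_p\subseteq\Div\qquad(\fq\mid p).
\]
The following is the main algebraic step. It is proved in Section \ref{sec:cocycle}.

\begin{theorem}\label{thm:ray}
There is an ideal $\fm$ of $E$, divisible by exactly the primes above $S$, such that $\iota_{E,m}$ induces a homomorphism $\Cl_\fm(E)\to C$.
\end{theorem}

We view a character $\psi$ of $C$ as a character of $\Div$, and write $\psi_p$ for its restriction to $M_p$. Put
\[
Z(s,\psi)=\sum_{r\in\Div}\psi(r)\|r\|^{-s}=\prod_{p\notin S}Q(p,|p|^{-s}),\qquad Q(p,z)=\sum_{m\in M_p}\psi_p(m)z^{\ind(m)}.
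\]
This converges absolutely for $\re(s)>1/a$, because $\ind(m)\ge a$ for $m\ne0$.

\begin{corollary}\label{cor:sum}
The group $C$ is finite. The series $D_H(s)$ converges for $\re(s)>1/a$, and there are Dirichlet polynomials $P_\psi(s)$ such that
\[
D_H(s)=\sum_{\psi\in\widehat C}P_\psi(s)Z(s,\psi).
\]
\end{corollary}

\begin{proof}
For $m\in M$, let $E_m$ be the fixed field of its stabilizer in $\Gamma$. If $m\in M_p$, then the inclusion $E_m\to F$ is a cycle of $\Fr_p$ of length one, and $\iota_{E_m,m}$ sends the corresponding prime to the element $m$ of the summand $M_p$. So the images of the finitely many maps $\iota_{E_m,m}$ generate $\Div$. Each has finite image in $C$ by Theorem \ref{thm:ray}, and therefore $C$ is finite.

The map $\dv$ sends a coset $f+U$ onto the class of $\dv f$ in $C$, and every fiber has size $u=|U\cap\ker(\dv)|$. Lemma \ref{lem:div} and orthogonality of characters give the formula, with
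\[
P_\psi(s)=\frac u{|C|}\sum_{f\in Z^1(K,A)/U}\overline{\psi(\dv f)}\,d_f^{-s}.\qedhere
\]
\end{proof}

\subsection{Factoring the Euler Products}

Fix $\psi\in\widehat C$.

\begin{definition}
A \textbf{labelled set} is a finite $\Gamma$-set $Y$ with an equivariant map $\ell:Y\to M$. The label of a pair, subset or multiset of labelled elements is the sum of their labels. For $p\notin S$, put
\[
\tr_Y(p)=\sum_{\substack{y\in Y\\ \Fr_py=y}}\psi_p(\ell(y)),\qquad \Lambda_Y(p,z)=\prod_c\big(1-\psi_p(\ell(c))z^{\#c}\big)^{-1},
\]
where $c$ runs over the cycles of $\Fr_p$ on $Y$. Finally, put $L(s,\psi,Y)=\prod_{p\notin S}\Lambda_Y(p,|p|^{-s})$.
\end{definition}

Each $\Gamma$-orbit $o\subseteq M$ is a labelled set via the inclusion, and we write $\ind(o)$ for the index of its elements. If $Y$ and $Y'$ are labelled sets, then so are $Y\sqcup Y'$, $Y\times Y'$, and the set $\Sym^jY$ of multisets of size $j$ in $Y$.

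\begin{lemma}\label{lem:labelled}
\leavevmode
\begin{enumerate}[(a)]
\item If $Y$ is transitive, then $L(s,\psi,Y)$ is a Hecke $L$-function over an extension of $K$ of degree $\#Y$. In general it is a finite product of Hecke $L$-functions.
\item The functions $\tr_Y-\tr_{Y'}$ of $p$ form a ring $\mathcal R$ under pointwise operations, and $\Lambda_Y=1+\tr_Yz+\cdots$ lies in $\mathcal R[[z]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A transitive labelled set is isomorphic to some $Y_E$, labelled by $\gamma\mapsto\gamma m$ for an $m$ fixed by $\Gal(F/E)$. Then $\ell(c_\fq)=\iota_{E,m}(\fq)$, so by \eqref{eq:cycles}
\[
L(s,\psi,Y_E)=\prod_{\fq\nmid\fm}\big(1-\psi(\iota_{E,m}(\fq))|\fq|^{-s}\big)^{-1}.
\]
By Theorem \ref{thm:ray}, $\psi\circ\iota_{E,m}$ is a character of $\Cl_\fm(E)$. For general $Y$, take the product over its orbits.

(b) We have $\tr_Y+\tr_{Y'}=\tr_{Y\sqcup Y'}$ and $\tr_Y\tr_{Y'}=\tr_{Y\times Y'}$, and a point labelled $0$ gives the constant function $1$. A multiset is fixed by $\Fr_p$ exactly when it is a sum of cycles. Expanding the geometric series therefore gives
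\[
\Lambda_Y=\sum_{j\ge0}\tr_{\Sym^jY}z^j.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:factor}
For each integer $k\ge2a$, the function $Z(s,\psi)$ is a product of finitely many factors $L(ds,\psi,Y)^{\pm1}$, with $d$ a positive integer, and a function $B_k(s)$ that is holomorphic on $\re(s)>1/k$ and bounded on $\re(s)\ge1/k+\epsilon$ for each $\epsilon>0$. For $k=2a$ the factorization is
\begin{equation}\label{eq:factor}
Z(s,\psi)=B_{2a}(s)\prod_{o\ne\{0\}}L(\ind(o)s,\psi,o),
\end{equation}
where $o$ runs over the nonzero $\Gamma$-orbits in $M$.
\end{proposition}

\begin{proof}
We work in the multiplicative group $1+z\mathcal R[[z]]$, suppressing $p$ from the notation. This group contains $Q=1+\sum_{o\ne\{0\}}\tr_oz^{\ind(o)}$. Since $\ind(o)\ge a$,
\[
Q_{2a}:=Q\prod_{o\ne\{0\}}\Lambda_o(z^{\ind(o)})^{-1}\equiv1\pmod{z^{2a}}.
\]
Suppose $Q_k\equiv1\pmod{z^k}$ has been defined. Write its coefficient of $z^k$ as $\tr_Y-\tr_{Y'}$. Then
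\[
Q_{k+1}:=Q_k\,\Lambda_Y(z^k)^{-1}\Lambda_{Y'}(z^k)\equiv1\pmod{z^{k+1}}.
\]
Setting $z=|p|^{-s}$ and multiplying over $p\notin S$ gives the factorization for $\re(s)>1$, with $B_k(s)=\prod_{p\notin S}Q_k(p,|p|^{-s})$.

Each $Q_k(p,z)$ is holomorphic for $|z|<1$, because no $\Lambda_Y(p,z)$ has a zero or pole there. It depends on $p$ only through $\psi_p$ and the image of $\Fr_p$ in $\Gamma$, for which there are finitely many possibilities. Hence $Q_k(p,z)=1+O_k(|z|^k)$ for $|z|\le2^{-1/k}$, uniformly in $p$. So the product $B_k(s)$ converges absolutely and uniformly, and is bounded, on $\re(s)\ge1/k+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:sieve} and Corollary \ref{cor:sum}, it suffices to prove the assertions for each $Z(s,\psi)$. Hecke $L$-functions are meromorphic on $\C$ and not identically zero. So Proposition \ref{prop:factor} continues $Z(s,\psi)$ to $\re(s)>1/k$ for every $k\ge2a$, and hence to $\re(s)>0$. In \eqref{eq:factor}, the factor belonging to $o$ has at most a simple pole, at $s=1/\ind(o)$. The number of orbits of index $d$ in $M$ is at most $b_d(K,T(\pi))$, since $M$ is identified with a stable subset of $T$.
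\end{proof}

\section{Constructing the Cocycle}\label{sec:cocycle}

\begin{proof}[Proof of Theorem \ref{thm:ray}]
Let $\fm$ be a large power of the product of the primes of $E$ above $S$. By Hensel's lemma, every $x\in E^\times$ with $x\equiv1\ (\mathrm{mod}^*\,\fm)$ is then an $e$th power in the completion of $E$ at each of these primes. Fix such an $x$ and write $Y=Y_E$. By \eqref{eq:cycles}, the component of $\iota_{E,m}((x))$ at $p$ is $\sum_{\gamma\in Y}v_p(\gamma x)\,\gamma m$. So we must find $f\in U$ with
\begin{equation}\label{eq:goal}
r_p(f)=\sum_{\gamma\in Y}v_p(\gamma x)\,\gamma m\qquad\text{for all }p\notin S.
\end{equation}

Let $G_K$ act on tuples $y\in(\overline K^\times)^Y$ by $(\sigma y)_{\sigma\gamma}=\sigma(y_\gamma)$. The tuple $(\gamma x)_\gamma$ is fixed. The homomorphism
\[
\lambda:\mu_e^Y\to A,\qquad(\zeta_\gamma)_\gamma\mapsto\sum_{\gamma\in Y}(\gamma m)(\zeta_\gamma)
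\]
is equivariant, because $(\sigma\gamma m)(\sigma\zeta_\gamma)=\sigma((\gamma m)(\zeta_\gamma))$. Choose a tuple $y$ with $y_\gamma^e=\gamma x$ for all $\gamma$. Then $\sigma\mapsto\sigma y/y$ is a cocycle with values in $\mu_e^Y$, so
\[
f(\sigma)=\lambda(\sigma y/y)
\]
defines an element of $Z^1(K,A)$. Any other choice of $y$ differs by an element of $\mu_e^Y$, and changes $f$ by a coboundary.

Let $p\notin S$ and $\tau\in I_p$. Then $\tau$ acts trivially on $F$ and on $Y$, so (F3) gives
\[
f(\tau)=\sum_{\gamma\in Y}(\gamma m)\big(\tau(y_\gamma)/y_\gamma\big)=\sum_{\gamma\in Y}v_p(\gamma x)\,(\gamma m)(\omega_p(\tau)).
\]
This is \eqref{eq:goal}.

Let $p\in S$. To show that $f|_{G_p}$ is a coboundary, it is enough to find one choice of $y$ that is fixed by $G_p$. Take a representative $\gamma$ of each $G_p$-orbit in $Y$. The field $\gamma(E)K_p$ is a completion of $E$ at a prime above $p$, so it contains an $e$th root $y_\gamma$ of $\gamma x$. This root lies in $\overline K$ and is fixed by the stabilizer of $\gamma$ in $G_p$. Hence $y_{\sigma\gamma}=\sigma(y_\gamma)$, for $\sigma\in G_p$, is well defined and gives the required tuple. Thus $f\in U$.
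\end{proof}

For example, take $K=\Q$, $A=C_3$ with trivial action, $E=\Q(\mu_3)$ and $m\ne0$. Then $f$ is the familiar cubic character of $G_\Q$ that cuts out $E(\sqrt[3]{x/\overline x})$ over $E$.

\section{A Tauberian Theorem}\label{sec:tauberian}

We apply the Tauberian theorem once, to $D_{K,T(\pi)}(s)$ itself, so we need it only for nonnegative coefficients. From now on $t$ denotes the imaginary part of $s$.

\begin{theorem}\label{thm:tauberian}
Let $0<\beta<\alpha$ and $\xi>0$. Let $\mathcal D(s)=\sum c_kk^{-s}$ have nonnegative coefficients and converge for $\re(s)>\alpha$. Suppose that
\begin{enumerate}[(a)]
\item $\mathcal D(s)$ continues meromorphically to a neighborhood of $\re(s)\ge\beta$, with finitely many poles and none on the line $\re(s)=\beta$, and
\item $\mathcal D(s)\ll|t|^\xi$ uniformly for $\re(s)\ge\beta$ and large $|t|$.
\end{enumerate}
Let $\Phi(X)$ be the sum of the residues of $\mathcal D(s)X^s/s$ in $\re(s)>\beta$. Then for $X\ge1$ and $\epsilon>0$,
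\[
N(X):=\sum_{k\le X}c_k=\Phi(X)+O_\epsilon\big(X^{\alpha-\frac{\alpha-\beta}{1+\xi}+\epsilon}\big).
\]
\end{theorem}

\begin{proof}
Fix a smooth function $w\ge0$ supported in $[-1,1]$ with integral $1$, and put $W(z)=\int w(v)\exp(vz)\,dv$. For $0<\eta\le1$, repeated integration by parts gives $W(\eta s)\ll(1+\eta|t|)^{-\xi-1}$ in the strip $\beta\le\re(s)\le\alpha+1$, uniformly in $\eta$. Define
\[
N_\eta(X)=\int w(v)N(X\exp(\eta v))\,dv,
\]
and define $\Phi_\eta$ from $\Phi$ in the same way. For $\re(s)>\alpha$ we have $\int_0^\infty N_\eta(X)X^{-s-1}dX=\mathcal D(s)W(\eta s)/s$. By Mellin inversion,
\[
N_\eta(X)=\frac1{2\pi i}\int_{\re(s)=\alpha+1}\mathcal D(s)W(\eta s)X^s\,\frac{ds}s.
\]
Move the line to $\re(s)=\beta$. Since $W(\eta s)X^s=\int w(v)(X\exp(\eta v))^s\,dv$, the residues add up to $\Phi_\eta(X)$. Thus for all $X>0$,
\[
N_\eta(X)-\Phi_\eta(X)\ll X^\beta\int_0^\infty(1+t)^{\xi-1}(1+\eta t)^{-\xi-1}\,dt\ll X^\beta\eta^{-\xi}.
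\]

Now let $X\ge1$ and $X_\pm=X\exp(\pm\eta)$. As $N$ is nondecreasing, $N_\eta(X_-)\le N(X)\le N_\eta(X_+)$. The function $\Phi$ is a linear combination of terms $X^\rho(\log X)^j$ with $\re(\rho)\le\alpha$, so the mean value theorem gives $\Phi_\eta(X_\pm)=\Phi(X)+O(\eta X^{\alpha+\epsilon})$. Therefore
\[
N(X)-\Phi(X)\ll\eta X^{\alpha+\epsilon}+X^\beta\eta^{-\xi}.
\]
Take $\eta=X^{-(\alpha-\beta)/(1+\xi)}$.
\end{proof}

\section{Subconvexity and the Power Savings}\label{sec:bounds}

For a Hecke $L$-function $L$, let $\mu(L)$ be the infimum of the $\xi\ge0$ such that $L(\frac12+it)\ll(1+|t|)^\xi$. Removing finitely many Euler factors does not change $\mu(L)$. The Lindel\"of hypothesis asserts that $\mu(L)=0$. Unconditionally we have the following estimate, which is also the one used in \cite{Alb24}.

\begin{theorem}[S\"ohne \cite{Soh97}]\label{thm:sohne}
A Hecke $L$-function $L$ over $E$ satisfies $\mu(L)\le[E:\Q]/6$.
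\end{theorem}

Each $L$ is bounded on $\re(s)\ge1+\epsilon$ and has polynomial growth in vertical strips. So for fixed $\beta\ge1/2$, the Phragm\'en--Lindel\"of principle \cite[Chapter 5]{IK04} gives
\begin{equation}\label{eq:PL}
L(s)\ll_\epsilon|t|^{2\mu(L)\max\{1-\beta,0\}+\epsilon}\qquad(\re(s)\ge\beta,\ |t|\ge1).
\end{equation}

We now let $H$ vary, and write $M_H$ and $C_H$ for the groups $M$ and $C$ attached to it.

\begin{theorem}\label{thm:bound}
For real $D$ with $a\le D\le2a$, put
\[
\xi(D)=\max_{H\in\mathcal H}\ \max_{\psi\in\widehat{C_H}}\ \sum_{\substack{o\subseteq M_H\\0<\ind(o)<D}}2\mu\big(L(\,\cdot\,,\psi,o)\big)\left(1-\frac{\ind(o)}D\right),
\]
where $o$ runs over $\Gamma$-orbits. Then
\[
\theta(K,T(\pi))\le\frac1a-\frac{1/a-1/D}{1+\xi(D)}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
Lemma \ref{lem:labelled}(a) and Theorem \ref{thm:sohne} give
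\[
2\mu\big(L(\,\cdot\,,\psi,o)\big)\le\#o\cdot\frac{[K:\Q]}3.
\]
For each $H$, the nonzero orbits in $M_H$ are identified with disjoint subsets of $T-\{1\}$. Substituting into Theorem \ref{thm:bound} gives (ii). Under the Lindel\"of hypothesis $\xi(2a)=0$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The case $D=a$ follows from any other case, so let $D>a$. Choose $\beta$ with $1/D<\beta<1/a$ such that $1/\beta$ is not an integer. On $\re(s)\ge\beta$, all the functions $P_\psi$ and $B_{2a}$ are bounded, and $\re(\ind(o)s)\ge\ind(o)/D\ge1/2$ for each nonzero orbit $o$. So \eqref{eq:sieve}, Corollary \ref{cor:sum}, \eqref{eq:factor} and \eqref{eq:PL} give
\[
D_{K,T(\pi)}(s)\ll|t|^{\xi(D)+\epsilon}\qquad(\re(s)\ge\beta,\ |t|\ge1).
\]
By Theorem \ref{thm:main}(i), Theorem \ref{thm:tauberian} applies with $\alpha=1/a$ and $\xi=\xi(D)+\epsilon$. It shows that Definition \ref{def:theta} is satisfied by every
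\[
\theta>\frac1a-\frac{1/a-\beta}{1+\xi(D)+\epsilon}
\]
that is not a pole. Indeed, such a $\theta$ exceeds $\beta$, and the residues at poles between $\beta$ and $\theta$ are $O(X^\theta)$. Let $\epsilon\to0$ and $\beta\to1/D$.
\end{proof}

\begin{remark}[Optimizing $D$]\label{rem:opt}
The function $\xi$ is convex in $1/D$. So for $c\le1/a$, the inequality $(1/a-c)(1+\xi(D))\le1/a-1/D$ defines an interval. In other words, the bound in Theorem \ref{thm:bound} is quasiconvex in $D$. Suppose further that the exponents $\mu$ are replaced by upper bounds depending only on $o$, as in (ii) and (iii). Between consecutive indices the bound is then a ratio of linear functions of $1/D$, and so is monotone. Its minimum on $[a,2a]$ is therefore attained at an index or at $2a$.
\end{remark}

\appendix

\section{Comparison with the Original Formulation}\label{app}

Here we use duality, but only to translate notation. For a submodule $A\subseteq T(\pi)$, let $A^*=\Hom(A,\mu_e)$. Let $\Sigma(A)\subseteq H^1(K,A^*)$ consist of the classes that are orthogonal to $H^1_{ur}(K_p,A)$ at every finite place and trivial at every infinite place. In \cite{Alb24} this group is written $H^1_{ur^\perp}(K,A^*)$. For $h\in\Sigma(A)$ and $m$ in an orbit $o\subseteq M$, composition with $m$ gives
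\[
m^*h\in H^1(E_m,\Hom(\mu_e,\mu_e))=\Hom(G_{E_m},\Z/e\Z).
\]
After embedding $\Z/e\Z$ in $\C^\times$, this is the character from which the representation $\rho_h|_{\C o}$ of \cite{Alb24} is induced.

\begin{proposition}\label{prop:dictionary}
Let $A=T\cap H$. Up to finitely many Euler factors, the tuples $(L(s,\psi,o))_o$ with $\psi\in\widehat{C_H}$ are exactly the tuples $(L(s,\rho_h|_{\C o}))_o$ with $h\in\Sigma(A)$.
\end{proposition}

\begin{proof}
For $p\notin S$, the map $r_p$ identifies $H^1(K_p,A)/H^1_{ur}(K_p,A)$ with $M_p$. Its inverse sends $m$ to $m\circ\kappa_p$, where $\kappa_p$ is the Kummer class of a uniformizer. Hence $C_H$ is a subgroup of the cokernel of
\[
H^1(K,A)\to\bigoplus_pH^1(K_p,A)/H^1_{ur}(K_p,A).
\]
By Poitou--Tate duality, the characters of this cokernel are the sums of local Tate pairings with elements $h\in\Sigma(A)$. The characters $\psi$ are their restrictions. If $c_\fq=\{\gamma\}$ has length one, local reciprocity gives
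\[
\psi(\iota_{E_m,m}(\fq))=\langle\gamma m\circ\kappa_p,h\rangle_p=\langle\kappa_p,(\gamma m)^*h\rangle_p=(m^*h)(\Fr_\fq)^{\pm1},
\]
with a sign fixed by convention. A finite order Hecke character is determined by its values at almost all primes of degree one, so $\psi\circ\iota_{E_m,m}$ corresponds to $(m^*h)^{\pm1}$ under Artin reciprocity. Changing the sign, or the embedding of $\Z/e\Z$, multiplies $h$ by a unit modulo $e$, which permutes $\Sigma(A)$.
\end{proof}

The printed statements of \cite{Alb24} go beyond ours in three places. In each place they also go beyond the argument given there, and we do not claim the printed form.

\begin{enumerate}[(1)]
\item \emph{The family of $L$-functions.} By Proposition \ref{prop:dictionary}, the maximum in \cite[Theorem 8.1]{Alb24} is the term $H=G$ of $\xi(D)$. The proof there uses the sieve \eqref{eq:sieve} and asserts that passing to a subgroup only deletes $L$-factors. This holds when $\Sigma(T)\to\Sigma(A)$ is onto, and if that is so for every $H$, the two maxima are equal.

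It can fail. Take $K=\Q(\sqrt{-5})$ and $G=T=C_4$. For $j=2,4$, the group $\Sigma(C_j)$ consists of the $x\in K^\times/K^{\times j}$ for which $(x)$ is the $j$th power of an ideal. The orbit of the element of order $2$ carries the character of $K(\sqrt x)/K$. Since $K$ has class number $2$ and units $\pm1$, the case $j=4$ forces $x=\pm y^2$. But $(2)$ is the square of an ideal, so $j=2$ allows $x=2$, and the character of $K(\sqrt2)/K$ is new. The original proof therefore also needs the maximum over $H$. The distinction disappears for any subconvexity bound that depends only on the field of the Hecke character, such as S\"ohne's bound or the Lindel\"of hypothesis.

\item \emph{The range of $D$.} The introduction of \cite{Alb24} states the twisted unconditional bound for $D=2a$ or $D$ any index. It is deduced from Theorem 8.1 there, which requires $D\le2a$, and we have kept that range. In the setting of Theorem \ref{thm:abelian} every index is less than $2a$.

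\item \emph{The shape of the bound.} The bound is called convex in $D$ in \cite[Theorem 8.1]{Alb24}. With S\"ohne's exponents, $G=C_4$ and $[K:\Q]=6$, it equals $\frac12-\frac{D-2}{14D-32}$ on $[3,4]$, which is strictly concave. The argument locating the minimum also treats the exponents as independent of the character. Remark \ref{rem:opt} gives the statements that this argument supports.
\end{enumerate}

\end{document}
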